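\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wN}{\widehat{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Universality in the Stability of Large Systems of ODEs]{Universality and Undecidability in the Stability of Large Systems of Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

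\begin{abstract}
Infinite chains of identical linear differential equations are commonly used to predict the stability of long finite chains. We determine how complicated the finite problem can be. For a chain whose coefficients are polynomials over $\QQ$ in some parameters, consider the set of parameter values for which no finite truncation has an unstable eigenvalue. We prove that the sets arising in this way are precisely the effectively closed sets. All of them occur for one fixed infinite system, which is bounded and has a polynomial decay rate, if we vary only a boundary condition of rank one. They also occur for the plain finite sections of bidirectional chains. Consequently, stability of all truncations is undecidable already in one space dimension, and a size-independent stability threshold can be an uncomputable number. It is also undecidable whether truncations known to be stable and uniformly bounded inherit the decay rate of the infinite system. As a by-product, the positivity problem for linear recurrences with one real parameter is undecidable.
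\end{abstract}

\subjclass[2020]{93D20, 34D05, 03D35 (47B35, 47D06, 11U05).}
\keywords{Coupled differential equations, platoons, finite sections, rates of convergence, $C_0$-semigroup, undecidability, Hilbert's tenth problem.}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we ask what the infinite system
\begin{equation}\label{eq:inf}
\dot x_k(t)=A_0x_k(t)+A_1x_{k-1}(t),\quad t>0,\ k\in\ZZ,
\end{equation}
can tell us about the finite systems
\begin{equation}\label{eq:fin}
\left\{\begin{aligned}
\dot x_1(t)&=A_0x_1(t)+Kx_N(t),&&t>0,\\
\dot x_k(t)&=A_0x_k(t)+A_1x_{k-1}(t),\quad&&t>0,\ 2\le k\le N.
\end{aligned}\right.
\end{equation}
Each agent has a state $x_k(t)\in\CC^m$, and the $m\times m$ matrices $A_0$, $A_1$, $K$ do not depend on the size $N\ge2$. The matrix $K$ is a boundary condition: $K=0$ gives an open chain behind a leader, and $K=A_1$ gives a ring of identical agents. We also consider chains in which each agent interacts with both of its neighbours. Such models describe vehicle platoons, arrays of sensors and actuators, and semi-discretised partial differential equations. One wants them to be stable for every $N$, with estimates that do not deteriorate as $N$ grows. The usual approach is to study the infinite system, to which Fourier analysis applies \cite{BPD02,JB05}.

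Curtain, Iftime and Zwart \cite{CIZ09,CIZ10} showed by examples that this approach can mislead, and it has been justified in several special situations. Langbort and D'Andrea \cite{LD05} treat spatially reversible systems by the method of images. Paunonen and Seifert \cite{PS20}, building on \cite{PS17}, treat the cases $K=0$ and $K=A_1$. Under a monotonicity hypothesis they prove that the finite systems are uniformly bounded and share the polynomial decay rate of the infinite one. When there is a spectral gap, the theory of finite sections \cite{GF74} reduces the problem for large $N$ to two half-infinite systems. In numerical analysis the corresponding notion is P-stability \cite{BWY82}, and Trefethen \cite{Tre85} established it in certain problems whose boundary reflection matrices have norm less than one. It is natural to look for a general criterion containing these results.

We show that no algorithmic criterion of this kind exists, and we identify exactly what can happen. Let the matrices have entries in $\QQ[\kappa]$, where $\kappa\in[0,1]^r$ is a vector of design parameters. The \emph{stability chart} is the set of all $\kappa$ such that none of the systems \eqref{eq:fin} has an eigenvalue with positive real part. The analogous set for a single $N$, or for \eqref{eq:inf}, is semialgebraic. Our main result, Theorem~\ref{thm:main}, states that \emph{the stability charts are exactly the effectively closed sets}, that is, the sets whose complement is a union of rational boxes which can be listed by an algorithm. A single pair $(A_0,A_1)$ produces all of these sets, and only $K$ needs to vary. On the chart the finite systems are exponentially stable and uniformly bounded, and they have the decay rate of the infinite system, uniformly in $N$. Off the chart infinitely many of them are exponentially unstable. For a second choice of $K$ all the finite systems are stable and uniformly bounded, and the prescribed set is the one on which they inherit the decay rate.

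Undecidability is known for the boundedness of switched systems \cite{BT00}, and for spectral gaps and phase diagrams of quantum spin systems \cite{CPW15,BCLP20,BCW21}. There the computation is stored in a switching sequence or in a state space of exponential dimension. Neither resource is available in \eqref{eq:fin}, which is linear, time-invariant and of dimension $mN$. To our knowledge no undecidability result was known for such chains. We store the computation in the phases $Ns^3,Ns^5,\dots$ which a wave of low frequency $s$ acquires in passing through $N$ agents, and we then use the negative solution of Hilbert's tenth problem \cite{Mat93}. The idea of encoding Diophantine equations by oscillatory functions of one real variable goes back to Richardson \cite{Ric68}; see also \cite{Lac03}. Those constructions rely on nested sines, which a linear chain cannot produce, and we use digit expansions instead. In describing a class of dynamical invariants purely by a computability property, our theorem resembles that of Hochman and Meyerovitch \cite{HM10} on entropies.

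We work with \emph{multi-lane systems}. By this we mean that $(A_0,A_1)$ is a direct sum of finitely many pairs $(A_0^{(j)},A_1^{(j)})$, the lanes, each of the type studied in \cite{PS17,PS20}. More precisely, $\sigma(A_0^{(j)})\subseteq\CC_-$, $A_1^{(j)}\neq0$, and there is a rational \emph{characteristic function} $\phi_j$ such that
\begin{equation}\label{eq:char}
A_1^{(j)}R(\lambda,A_0^{(j)})A_1^{(j)}=\phi_j(\lambda)A_1^{(j)},\quad\lambda\notin\sigma(A_0^{(j)}).
\end{equation}
We assume further that, for some $c>0$ and some even $n\ge2$,
\begin{equation}\label{eq:order}
\phi_j(0)=1,\qquad|\phi_j(is)|\le1-c\,\eta(s),\qquad\text{where }\ \eta(s)=\Big(\frac{s^2}{1+s^2}\Big)^{n/2},
\end{equation}
for all $j$ and all $s\in\RR$. The least such $n$ is the \emph{order} of the system. In the language of \cite{PS20} it is the largest resolvent growth parameter of a lane. The lanes interact only through $K$.

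Section~\ref{sec:inf} shows that the infinite system and its two standard truncations are bounded on $\ell^2$ and have decay rate $t^{-1/n}$. In Section~\ref{sec:fin} we express the behaviour of \eqref{eq:fin} in terms of a loop gain. The main tool obtained there is Theorem~\ref{thm:transfer}, which gives size-independent estimates even though the modulus of this gain is allowed to reach one. Section~\ref{sec:univ} contains the arithmetic construction, the main theorem and its consequences. Finally, Theorem~\ref{thm:platoon} in Section~\ref{sec:platoon} removes the boundary matrix altogether. It gives the same conclusions for the finite sections of a block tridiagonal Toeplitz operator whose infinite, half-infinite and circulant versions are all well behaved.

Throughout, $\NN=\{1,2,\dots\}$, the sets $\CC_+$ and $\CC_-$ are the open right and left half-planes, $\sigma(Z)$ is the spectrum of an operator $Z$, and $R(\lambda,Z)=(\lambda-Z)^{-1}$. A matrix is exponentially stable if its spectrum lies in $\CC_-$. Vectors and sequences carry the $\ell^2$-norm, and $w^Tx$ is the bilinear pairing. We write $\|f\|_2$ for the norm of $s\mapsto f(is)$ in $L^2(\RR)$. The letters $C$ and $c$ denote positive constants which may change from line to line but never depend on $N$, $s$ or $t$. We often use the map
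$$\beta(\lambda)=\frac{1-\lambda}{1+\lambda},$$
which takes $\CC_+$ onto the unit disc and satisfies $\beta(is)=e^{-2i\arctan s}$.

\section{The infinite system and its standard truncations}\label{sec:inf}

In this section and the next, $(A_0,A_1)$ is a multi-lane system of order $n$. Let $A$ be the operator on $\ell^2(\ZZ,\CC^m)$ defined by the right-hand side of \eqref{eq:inf}, and let $A^I$ be its compression to an interval $I\subseteq\ZZ$. We write $A_{N,K}$ for the matrix of the system \eqref{eq:fin}.

\subsection{Size-independent rates}

Let $\mathcal Z$ be a countable family of operators on Hilbert spaces with $\sup_{Z\in\mathcal Z}\|Z\|<\infty$. We are interested in the two properties
\begin{gather}
\sup_{Z\in\mathcal Z}\sup_{t\ge0}\|e^{tZ}\|<\infty,\tag{B}\label{B}\\
\sup_{Z\in\mathcal Z}\|Ze^{tZ}\|=O(t^{-1/n}),\quad t\to\infty.\tag{R}\label{R}
\end{gather}
These are the size-independent estimates sought in \cite[Section~3]{PS20}.

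\begin{lem}\label{lem:rate}
Suppose that $\mathcal Z$ satisfies \eqref{B}. Then \eqref{R} holds if and only if, for all $Z\in\mathcal Z$ and all real $s\ne0$,
\begin{equation}\label{eq:resbd}
is\notin\sigma(Z)\quad\text{and}\quad\|R(is,Z)\|\le C/\eta(s).
\end{equation}
\end{lem}

\begin{proof}
Sufficiency is the Hilbert space case of \cite[Proposition~3.1]{PS20}, which rests on \cite{BCT16}. Conversely, choose $M\ge1$ such that $\|e^{tZ}\|\le M$ and $\|Ze^{tZ}\|\le Mt^{-1/n}$ for all $t>0$ and $Z\in\mathcal Z$. Let $\|x\|=1$ and $\eps=\|(is-Z)x\|$. Then
$$|s|(1-M\eps t)\le|s|\,\|e^{tZ}x\|\le M\eps+Mt^{-1/n},\quad t>0.$$
The choice $t=(2M/|s|)^n$ gives $\eps\ge c\,\eta(s)$. By \eqref{B} any spectral point on $i\RR$ is an approximate eigenvalue, so \eqref{eq:resbd} follows.
\end{proof}

\subsection{Transfer functions of the open chain}

For $\lambda\in\overline{\CC_+}$ and $k\ge0$ let
$$H_k(\lambda)=\big(R(\lambda,A_0)A_1\big)^kR(\lambda,A_0).$$
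The resolvent of $A_{N,0}$ is block lower triangular, with $(k,l)$ entry $H_{k-l}(\lambda)$. Let $\Phi(\lambda)$ act on the $j$-th lane as multiplication by $\phi_j(\lambda)$. By \eqref{eq:char} we have $H_k=\Phi^{k-1}H_1$ for $k\ge1$. Moreover $\|R(\lambda,A_0)\|\le C|1+\lambda|^{-1}$ on $\overline{\CC_+}$, so \eqref{eq:order} yields, with $c\le1/2$,
\begin{equation}\label{eq:H}
\|H_k(is)\|\le\frac{C}{1+|s|}\big(1-c\,\eta(s)\big)^k,\quad k\ge0,\ s\in\RR.
\end{equation}

\begin{lem}\label{lem:L2}
For every finitely supported sequence $(x_k)_{k\ge0}$ in $\CC^m$ we have
$$\int_\RR\Big\|\sum_{k\ge0}H_k(is)x_k\Big\|^2\,\dd s\le C\sum_{k\ge0}\|x_k\|^2.$$
The same holds with $H_k^T$ in place of $H_k$.
\end{lem}

\begin{proof}
The term $k=0$ is covered by \eqref{eq:H}, and we may treat each lane separately. In a lane with characteristic function $\phi$ the remaining terms add up to $H_1(is)f(\phi(is))$, where $f(z)=\sum_{k\ge1}z^{k-1}x_k$. By the maximum principle $\phi\circ\beta^{-1}$ is a holomorphic self-map of the unit disc. By Littlewood's theorem \cite[Chapter~1]{Sha93}, composition with such a map is bounded on the Hardy space $H^2$. Hence
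$$\int_\RR\|f(\phi(is))\|^2\frac{\dd s}{1+s^2}\le C\sum_{k\ge1}\|x_k\|^2,$$
and the result follows from \eqref{eq:H}. The argument for $H_k^T$ is identical.
\end{proof}

\subsection{Boundedness and decay}

On $\ell^2$ the monotonicity hypothesis of \cite{PS20} is not needed.

\begin{prp}\label{prp:inf}
The family consisting of $A$, of its compressions $A^I$ to finite or infinite intervals, and of the circulant truncations $A_{N,A_1}$, $N\ge2$, satisfies \eqref{B} and \eqref{R}.
\end{prp}

\begin{proof}
For $|\zeta|=1$ and $\lambda\in\overline{\CC_+}\setminus\{0\}$ we have
$$R(\lambda,A_0+\zeta A_1)=R(\lambda,A_0)+\zeta\big(1-\zeta\Phi(\lambda)\big)^{-1}H_1(\lambda).$$
For $\lambda=is$ this has norm at most $C/\eta(s)$. The Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
1-|\phi_j(\lambda)|\ge c\,(1-|\beta(\lambda)|^2)=4c\,\frac{\R\lambda}{|1+\lambda|^2},\quad\lambda\in\CC_+,
\end{equation}
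so on $\CC_+$ the norm is at most $C/\R\lambda$. The Kreiss matrix theorem \cite[Section~18]{TE05} states that an $m\times m$ matrix $Z$ with $\|R(\lambda,Z)\|\le C/\R\lambda$ on $\CC_+$ satisfies $\|e^{tZ}\|\le emC$ for all $t\ge0$. Taking Fourier transforms we obtain \eqref{B} and \eqref{eq:resbd} for $A$ and for the circulant truncations. Since $A$ is lower triangular, $e^{tA^I}$ and $R(\lambda,A^I)$, $\lambda\in\CC_+$, are compressions of $e^{tA}$ and $R(\lambda,A)$. Letting $\lambda\to is$ we see that both estimates pass to $A^I$, and Lemma~\ref{lem:rate} completes the proof.
\end{proof}

\section{Finite systems with a boundary coupling}\label{sec:fin}

From now on $K=bd^T$ for some $b,d\in\CC^m$. For $x,w\in(\CC^m)^N$ define
$$G_N=d^TH_{N-1}b,\qquad f_x=\sum_{k=1}^Nd^TH_{N-k}x_k,\qquad g_w=\sum_{k=1}^Nw_k^TH_{k-1}b.$$
These rational functions have no poles in $\overline{\CC_+}$ and vanish at infinity. We call $G_N$ the \emph{loop gain}. Since $A_{N,K}$ is a rank-one perturbation of $A_{N,0}$, a point $\lambda\in\overline{\CC_+}$ is an eigenvalue of $A_{N,K}$ if and only if $G_N(\lambda)=1$. At all other points of $\overline{\CC_+}$,
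\begin{equation}\label{eq:res}
w^TR(\lambda,A_{N,K})x=w^TR(\lambda,A_{N,0})x+\frac{f_x(\lambda)g_w(\lambda)}{1-G_N(\lambda)}.
\end{equation}
If $A_{N,K}$ is exponentially stable, Laplace inversion gives
\begin{equation}\label{eq:inv}
w^T\big(e^{tA_{N,K}}-e^{tA_{N,0}}\big)x=\frac1{2\pi}\int_\RR e^{ist}\frac{f_x(is)g_w(is)}{1-G_N(is)}\,\dd s,\quad t\ge0.
\end{equation}
By Lemma~\ref{lem:L2} and \eqref{eq:H},
\begin{equation}\label{eq:fg}
\|f_x\|_2\le C\|x\|,\qquad|f_x(is)|^2\le C\min\{N,1/\eta(s)\}\|x\|^2,
\end{equation}
and likewise for $g_w$. Hence the matrices $A_{N,K}$ satisfy \eqref{eq:resbd} provided that
\begin{equation}\label{eq:margin}
|1-G_N(is)|\ge c\min\{1,N\eta(s)\},\quad s\in\RR.
\end{equation}

\subsection{Non-critical couplings}

We may write $G_N=\sum_j\gamma_j\phi_j^{N-2}$, where $\gamma_j$ is the contribution of the $j$-th lane to $d^TH_1b$. Let $\varrho=\sum_j|\gamma_j(0)|$ and $\tau_j=-\phi_j'(0)$. By \eqref{eq:order} and \eqref{eq:SP} the numbers $\tau_j$ are real and positive. The next result serves only to locate the difficulty. It adapts the reflection coefficient argument of \cite{Tre85} and the classical stability criterion for difference equations with several delays \cite[Chapter~9]{HV93}.

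\begin{prp}\label{prp:noncrit}
\begin{enumerate}[\upshape(a)]
\item If $\varrho<1$, there exists $N_0$ such that the matrices $A_{N,K}$, $N\ge N_0$, are exponentially stable and satisfy \eqref{B} and \eqref{R}.
\item If $\varrho>1$ and the numbers $\tau_j$ are linearly independent over $\QQ$, then $A_{N,K}$ has an eigenvalue in $\CC_+$ for all sufficiently large $N$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) Let $\varrho<\theta<1$. Near $s=0$ we have $\sum_j|\gamma_j(is)|\le\theta$, and elsewhere $G_N(is)\to0$ uniformly as $N\to\infty$. So for large $N$ we have $|G_N|\le\theta$ on $i\RR$, and hence on $\overline{\CC_+}$. The claims follow from \eqref{eq:inv}--\eqref{eq:margin}, Proposition~\ref{prp:inf} and Lemma~\ref{lem:rate}.

(b) The functions $G_N(z/N)$ converge locally uniformly to $\Gamma(z)=\sum_j\gamma_j(0)e^{-\tau_jz}$. By Kronecker's theorem a sequence of vertical translates of $\Gamma$ converges locally uniformly to $\sum_j|\gamma_j(0)|e^{-\tau_jz}$, which takes the value $1$ at some $z>0$. Now apply Hurwitz's theorem twice.
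\end{proof}

\subsection{Critical couplings}

The critical case $\varrho=1$ includes the circulant truncation of a single lane with $A_1$ of rank one. In this case $(1-G_N)^{-1}$ need not be bounded uniformly in $N$, and we have to exploit cancellation in \eqref{eq:inv}. We do so by splitting off the density of the Aleksandrov--Clark measure of $G_N$.

\begin{thm}\label{thm:transfer}
Let $\sigma(A_0)=\{-1\}$ and let $S$ be a set of integers $N\ge2$. Suppose that, for each $N\in S$, the function $G_N$ vanishes to order at least $N$ at $\lambda=1$, and that $|G_N|\le1$ and $G_N\ne1$ everywhere on $i\RR$. Then the matrices $A_{N,K}$, $N\in S$, are exponentially stable and satisfy \eqref{B}. They satisfy \eqref{R} if and only if \eqref{eq:margin} holds for some $c>0$ and all $N\in S$.
\end{thm}

\begin{proof}
Write $G=G_N$, $f=f_x$ and $g=g_w$. By the maximum principle $G\ne1$ on $\overline{\CC_+}$, which gives exponential stability. For a rational function $u$ let $u^*(\lambda)=\overline{u(-\bar\lambda)}$, so that $u^*=\bar u$ on $i\RR$. The only pole of $f$ and of $g$ is at $-1$, and its order is at most $mN$. Hence $ff^*G^m/(1-G)$ is holomorphic on $\overline{\CC_+}$. It is $O(|\lambda|^{-2})$ at infinity, so its integral over $i\RR$ vanishes. On $i\RR$ let
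$$\Pi=\frac{1-|G|^2}{|1-G|^2}=2\R\frac1{1-G}-1\ge0.$$
Since $(1-G)^{-1}=\sum_{k=0}^{m-1}G^k+G^m(1-G)^{-1}$, we obtain
$$\int_\RR|f(is)|^2\,\Pi(is)\,\dd s\le2m\|f\|_2^2,$$
and the same holds for $g$. Next we use the identity
$$\frac1{1-G}=\Pi-\sum_{k=1}^{2m-1}(G^*)^k-\frac{(G^*)^{2m}}{1-G^*}\quad\text{on }i\RR.$$
For $t\ge0$ the function $e^{\lambda t}fg\,(G^*)^{2m}/(1-G^*)$ is holomorphic on $\overline{\CC_-}$ and is $O(|\lambda|^{-2})$ there. So the last term contributes nothing to \eqref{eq:inv}. By the Cauchy--Schwarz inequality the integral in \eqref{eq:inv} therefore has modulus at most $4m\|f\|_2\|g\|_2$. Now \eqref{B} follows from \eqref{eq:fg} and Proposition~\ref{prp:inf}.

We have seen that \eqref{eq:margin} implies \eqref{eq:resbd}, and hence \eqref{R}. Conversely, assume \eqref{R}. In proving \eqref{eq:margin} we may suppose that $s\neq0$ and $|G(is)|\ge1/2$, so that $|s|\le C$ by \eqref{eq:H}. The factorisation
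$$G(is)=d^TH_{N-k}(is)\,(is-A_0)\,H_{k-1}(is)b,\quad1\le k\le N,$$
shows that $\|d^TH_{N-k}(is)\|\,\|H_{k-1}(is)b\|\ge c$ for each $k$. Thus the product of the norms of the functionals $x\mapsto f_x(is)$ and $w\mapsto g_w(is)$ is at least $cN$. By \eqref{eq:res}, Lemma~\ref{lem:rate} and Proposition~\ref{prp:inf},
$$\frac{cN}{|1-G(is)|}\le\|R(is,A_{N,K})\|+\|R(is,A_{N,0})\|\le\frac C{\eta(s)},$$
as required.
\end{proof}

To detect instability we use the following form of the Nyquist criterion.

\begin{lem}\label{lem:unstable}
Suppose that $G_N/\beta^P$ is real on $i\RR$ for some $P\in\NN$, and that $G_N(is_0)\in(1,\infty)$ for some $s_0\in\RR$. Then $A_{N,K}$ has an eigenvalue in $\CC_+$.
\end{lem}

\begin{proof}
Write $G=G_N$. If $G(is)$ is real and positive, then
$$\frac{\R G'(is)}{G(is)}=\frac{\dd}{\dd s}\arg G(is)=-\frac{2P}{1+s^2}<0.$$
So near such a point $G$ has a local inverse, which maps real numbers slightly below $G(is)$ into $\CC_+$ and those slightly above $G(is)$ into $\CC_-$. Let $\Sigma$ be the connected component of $is_0$ in the compact set $\{\lambda\in\overline{\CC_+}:G(\lambda)\in[1,\infty)\}$, and let $\lambda_*$ minimise $G$ on $\Sigma$. There is an arc in $\overline{\CC_+}$ starting at $\lambda_*$ along which $G$ is real and strictly decreasing. Indeed, this was just shown if $\lambda_*\in i\RR$, and otherwise it follows from the local form of a non-constant holomorphic function. Hence $G(\lambda_*)=1$. If $\lambda_*$ were on $i\RR$ it would be an isolated point of $\Sigma$, which is impossible because $\Sigma$ is connected and contains $is_0\ne\lambda_*$.
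\end{proof}

\section{Universality of stability charts}\label{sec:univ}

A set $E\subseteq[0,1]^r$ is \emph{effectively closed} if there is an algorithm which lists open boxes in $\RR^r$ with rational vertices, in such a way that $E$ consists of the points of $[0,1]^r$ lying in none of the boxes. We can now state the main result.

\begin{thm}\label{thm:main}
For every $r\in\NN$ there is a multi-lane system $(A_0,A_1)$ with rational entries, of some order $n$, with the following property. For every effectively closed set $E\subseteq[0,1]^r$ there are matrices $K(\kappa)$ and $\widetilde K(\kappa)$ of rank one, with entries in $\QQ[\kappa]$ of degree at most two, such that for all $\kappa\in[0,1]^r$ the following hold.
\begin{enumerate}[\upshape(a)]
\item If $\kappa\in E$, the matrices $A_{N,K(\kappa)}$, $N\ge2$, are exponentially stable and satisfy \eqref{B} and \eqref{R}. If $\kappa\notin E$, infinitely many of them have an eigenvalue in $\CC_+$.
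\item The matrices $A_{N,\widetilde K(\kappa)}$, $N\ge2$, are exponentially stable and satisfy \eqref{B}. They satisfy \eqref{R} if and only if $\kappa\in E$.
\end{enumerate}
Conversely, for arbitrary matrices $A_0,A_1,K$ with entries in $\QQ[\kappa]$, the set of $\kappa\in[0,1]^r$ for which no $A_{N,K}$ has an eigenvalue in $\CC_+$ is effectively closed.
\end{thm}

The infinite system in this theorem depends neither on $\kappa$ nor on $E$. By Proposition~\ref{prp:inf} it satisfies \eqref{B} and \eqref{R}, and so do both of the truncations considered in \cite{PS20}.

\subsection{A Diophantine description}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}: every recursively enumerable subset of $\ZZ^k$ has the form $\{x\in\ZZ^k:P(x,w)=0\text{ for some }w\in\ZZ^l\}$, where $P$ is a polynomial with integer coefficients.

\begin{lem}\label{lem:dioph}
Let $E\subseteq[0,1]^r$ be effectively closed. There are $\ell\in\NN$ and a polynomial $F\in\ZZ[\kappa,\xi]$, non-negative on $\RR^r\times\RR^\ell$ and of degree two in $\kappa$, such that $\inf_{\xi\in\ZZ^\ell}F(\kappa,\xi)$ is at least $1$ for $\kappa\in E$ and equals $0$ for $\kappa\in[0,1]^r\setminus E$.
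\end{lem}

\begin{proof}
Let $S$ be the set of $(u,v)\in\ZZ^r\times\NN$ such that the open ball with centre $u/v$ and radius $1/v$ lies in one of the listed boxes. Then $S$ is recursively enumerable. Let $P(u,v,w)$ be a polynomial describing it, put $\xi=(u,v,w)$, and let
$$F(\kappa,\xi)=P(u,v,w)^2+\|v\kappa-u\|^2.$$
If $\xi$ is an integer vector and $F(\kappa,\xi)<1$, then $(u,v)\in S$ and $\|\kappa-u/v\|<1/v$, so $\kappa\notin E$. Conversely, Dirichlet's approximation theorem provides integer pairs $(u,v)$ with $v\to\infty$ and $\|v\kappa-u\|\to0$. If $\kappa\in[0,1]^r\setminus E$, these pairs eventually lie in $S$.
\end{proof}

\subsection{Encoding integers in phases}

Let $\mathcal E$ be the ring of all functions of $N\in\NN$, $\kappa\in[0,1]^r$ and $y\in[-\frac12,\frac12]\setminus\{0\}$ which can be written as finite sums
\begin{equation}\label{eq:ring}
\sum_ju_j(\kappa,iy)\,\psi_j(iy)^N,
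\end{equation}
where $u_j\in\QQ[\kappa,z,z^{-1}]$, $\psi_j\in\QQ[z]$, $\psi_j(0)=1$ and $|\psi_j(iy)|\le1$ for $|y|\le1/2$. Each term of such a sum will become a lane.

The next proposition is the heart of the paper. Its proof exploits the fact that, when $y^{-2}$ is an integer $q$, the phases $Ny^5,Ny^7,\dots$ modulo $2\pi$ display the base-$q$ digits of a single number. These digits serve as the unknowns in Lemma~\ref{lem:dioph}.

\begin{prp}\label{prp:code}
Let $E\subseteq[0,1]^r$ be effectively closed. There are $a\in\NN$ and a real-valued function $W_N(\kappa,y)\ge0$ in $\mathcal E$, of degree at most two in $\kappa$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item If $W_N(\kappa,y)<1$, then $\kappa\notin E$ and $N>6$.
\item If $\kappa\notin E$ and $\eps>0$, there are even integers $N_q$ and numbers $y_q>0$ such that $y_q\to0$ and $N_qy_q^a\to2\pi$ as $q\to\infty$, and such that $W_{N_q}(\kappa,y)<\eps$ whenever $q$ is large and $|y-y_q|\le7/N_q$.
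\end{enumerate}
\end{prp}

\begin{proof}
\emph{Step 1: Construction.} Let $F$ and $\ell$ be as in Lemma~\ref{lem:dioph}, and let $D$ be twice the degree of $F$ in $\xi$. For $\mu=(\mu_0,\dots,\mu_{\ell+1})$ put
$$Q(\kappa,\mu)=\mu_0^D\,F\Big(\kappa,\Big(\frac{\mu_0\mu_{j+1}-\mu_1\mu_j}{\mu_0^2}\Big)_{1\le j\le\ell}\Big).$$
This is a polynomial with integer coefficients. It is homogeneous of degree $D$ in $\mu$ and non-negative for real arguments. If $\nu\in\ZZ^{\ell+2}$ and $\nu_0=1$, then
\begin{equation}\label{eq:QF}
Q(\kappa,2\pi\nu)=(2\pi)^DF(\kappa,\xi),\quad\text{where }\xi_j=\nu_{j+1}-\nu_1\nu_j\in\ZZ.
\end{equation}
Let $a=2\ell+7$ and $h=4aD$, and let $a_j=a-2j$ for $0\le j\le\ell+2$. Thus the exponents $a_j$ are odd and $a_{\ell+2}=3$. The polynomial $\chi(z)=(1-z^h)\sum_{k=0}^{h-1}z^k/k!$ satisfies
$$|\chi(it)|\le(1-t^h)(1+t^h)\le1,\qquad|\chi(it)-e^{it}|\le2t^h,\quad-1\le t\le1.$$
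Define
\begin{gather*}
\wN=\frac{1-(1-y^h)^N}{y^h},\qquad\zeta_j=\chi(iy^{a_j})^N\quad(0\le j\le\ell+2),\\
\mu_j=\wN y^{a_j}+\I\sum_{k=1}^h\frac{(1-\zeta_j)^k}{k}\quad(0\le j\le\ell+1).
\end{gather*}
With a large integer $L$ to be fixed in Step 3, let
\begin{equation}\label{eq:W}
\begin{aligned}
W_N(\kappa,y)=Q(\kappa,\mu)&+\big(\wN^2y^{2a}-39-\R\zeta_{\ell+2}\big)^2\\
&+\frac1{y^2}\sum_{j=0}^{\ell+1}|1-\zeta_j|^2+Ly^2.
\end{aligned}
\end{equation}
All four terms are non-negative. Since $iy^{a_j}=\pm(iy)^{a_j}$ and $y^h=(iy)^h$, the ring $\mathcal E$ contains $\wN$, $\zeta_j$, $\bar\zeta_j$ and $i\mu_j$. As $Q(\kappa,\mu)=(-1)^{D/2}Q(\kappa,i\mu)$, it also contains $W_N$. Replacing $y$ by $-y$ conjugates $\zeta_j$ and changes the sign of $\mu$. So $W_N$ is even in $y$, and we assume from now on that $y>0$.

\emph{Step 2: Approximation.} The quantity $\wN=\sum_{k=0}^{N-1}(1-y^h)^k$ increases with $N$ and satisfies $N-N^2y^h\le\wN\le N$. If $N\le7y^{-a}$, it follows that
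\begin{equation}\label{eq:approx}
\wN=N+O(y^{h-2a}),\qquad\zeta_j=e^{iNy^{a_j}}+O(y^{h-a}),\quad y\to0.
\end{equation}
Suppose in addition that
\begin{equation}\label{eq:near}
Ny^{a_j}=2\pi\nu_j+\delta_j,\qquad\nu_j\in\ZZ,\quad\delta_j=O(y),\quad0\le j\le\ell+1.
\end{equation}
The logarithmic series gives $\sum_{k=1}^h(1-e^{i\delta_j})^k/k=-i\delta_j+O(y^{h+1})$, and hence $\mu_j=2\pi\nu_j+O(y^{h-2a})$. Since $\nu_j=O(y^{-a})$ and $h>a(D+1)$, the mean value theorem gives
\begin{equation}\label{eq:Qapprox}
Q(\kappa,\mu)=Q(\kappa,2\pi\nu)+O(y^{h-2a-a(D-1)})=Q(\kappa,2\pi\nu)+O(y).
\end{equation}
The implied constants depend only on $F$ and on the constant in \eqref{eq:near}. In particular they do not depend on $N$, $\kappa$ or $L$.

\emph{Step 3: Proof of \textup{(a)}.} Suppose that $W_N(\kappa,y)<1$. The last term in \eqref{eq:W} shows that $y<L^{-1/2}$, so by choosing $L$ large we make $y$ as small as we please. The second term gives $37<\wN^2y^{2a}<41$, and hence
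$$6<\wN y^a<13/2.$$
In particular $N\ge\wN>6$. At the size $\lceil7y^{-a}\rceil$ the quantity $\wN y^a$ is at least $7-O(y^{h-a})>13/2$. By monotonicity $N\le7y^{-a}$, and so \eqref{eq:approx} holds. The third term in \eqref{eq:W} gives $|1-\zeta_j|<y$ for $0\le j\le\ell+1$, and therefore \eqref{eq:near} holds for suitable integers $\nu_j$. Moreover $2\pi\nu_0=\wN y^a+O(y)$ lies in $(5,7)$, which forces $\nu_0=1$. By \eqref{eq:QF} and \eqref{eq:Qapprox} there exists $\xi\in\ZZ^\ell$ such that $(2\pi)^DF(\kappa,\xi)\le1+O(y)$. If $L$ is large enough this implies $F(\kappa,\xi)<1$, and hence $\kappa\notin E$.

\emph{Step 4: Proof of \textup{(b)}.} Fix $\xi\in\ZZ^\ell$ such that $(2\pi)^DF(\kappa,\xi)<\eps$. In this step constants may depend on $\xi$. For large $q\in\NN$ let $y_q=q^{-1/2}$ and
$$\nu_0=1,\qquad\nu_1=q,\qquad\nu_{j+1}=q\nu_j+\xi_j,\quad1\le j\le\ell.$$
Then $\nu_{\ell+1}q^{j-\ell-1}=\nu_j+O(1/q)$ for $0\le j\le\ell+1$. Since $0<4\pi^2-39<1$, we may set $\alpha=\arccos(4\pi^2-39)$. Let $N=N_q$ be an even integer nearest to
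$$(2\pi q\nu_{\ell+1}+\alpha)\,q^{3/2}.$$
Note that $y_q^{a_j}=q^{-3/2}q^{j-\ell-2}$. Moreover, since $a_j\ge3$, moving $y$ away from $y_q$ by at most $7/N$ changes $Ny^{a_j}$ by $O(y_q^2)=O(1/q)$. Hence, uniformly for $|y-y_q|\le7/N$,
\begin{align*}
Ny^{a_j}&=2\pi\nu_j+O(1/q),\quad0\le j\le\ell+1,\\
Ny^{a_{\ell+2}}&=2\pi q\nu_{\ell+1}+\alpha+O(1/q).
\end{align*}
In particular $Ny^a\to2\pi$, and Step 2 applies. As $q\to\infty$ the first term in \eqref{eq:W} tends to $(2\pi)^DF(\kappa,\xi)$, by \eqref{eq:QF} and \eqref{eq:Qapprox}. The second tends to $(4\pi^2-39-\cos\alpha)^2=0$. The third and fourth are $O(1/q)$. This proves (b).
\end{proof}

\subsection{Construction of the system}

We now turn $W_N$ into a loop gain.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first fix $E$ and allow $(A_0,A_1)$ to depend on it. Let $W_N$, $a$, $h$ and $\wN$ be as in Proposition~\ref{prp:code} and its proof.

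\emph{Step 1: The amplitude.} Write $\wN(1-W_N)$ in the form \eqref{eq:ring}, and choose $p\in\NN$ such that all the coefficients $z^pu_j$ are polynomials. Then $|\wN(1-W_N)|\le C|y|^{-p}$, uniformly in $N$ and $\kappa$. Fix an even $n>\max\{a,p\}$ so large that $2C\cdot2^{p-n}<1$, and let $\eta$ be as in \eqref{eq:order}. For $\theta\in\{1,2\}$ and $s\in\RR$ define
\begin{equation}\label{eq:Lambda}
\Lambda_N(s)=(1-\eta(s))^N\Big(1+\theta y^n\wN\big(1-W_N(\kappa,y)\big)\Big),\qquad y=\frac s{1+s^2},
\end{equation}
extended by continuity to $s=0$. By the choice of $n$ we have $\Lambda_N>0$ and $\Lambda_N(0)=1$. Note that $y^n\le\eta(s)$ and that $y^n/\eta(s)\to1$ as $s\to0$.

\emph{Step 2: Realisation.} With $\beta=\beta(is)$ we have
$$z:=iy=\frac{\beta^{-1}-\beta}4,\qquad\eta=\Big(\frac{2-\beta-\beta^{-1}}4\Big)^{n/2}.$$
We use these formulas to regard $z$ and $\eta$ as Laurent polynomials in $\beta$, and hence as rational functions of $\lambda$. By \eqref{eq:Lambda},
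$$\Lambda_N=\sum_{j=1}^Jv_j(\kappa,z)\big((1-\eta)\psi_j(z)\big)^N,$$
where $v_j\in\QQ[\kappa,z]$ and the $\psi_j$ are as in \eqref{eq:ring}. We may take $v_1=\psi_1=1$, and we may take the $\psi_j$ to be independent of $\theta$. Let
$$\phi_j=\beta^M(1-\eta)\psi_j(z),$$
where $M\in\NN$ is so large that, for both values of $\theta$, all the functions $\phi_j$ and $v_j\phi_j$ are polynomials in $\beta$ divisible by $\beta$. These functions vanish at $\lambda=\infty$, where $\beta=-1$ and $\eta=1$. Since $\beta=2(1+\lambda)^{-1}-1$, they are polynomials in $(1+\lambda)^{-1}$ without constant term. Let $m_0$ be a bound for their degrees.

For every $j$ let $A_0^{(j)}$ be the $m_0\times m_0$ matrix with entries $-1$ on the diagonal, $1$ directly below the diagonal and $0$ elsewhere. If $e_1$ is the first basis vector, then
$$R(\lambda,A_0^{(j)})e_1=\big((1+\lambda)^{-1},\dots,(1+\lambda)^{-m_0}\big)^T.$$
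So there are vectors $p_j\in\QQ^{m_0}$ and $d_j\in\QQ[\kappa]^{m_0}$ such that
$$p_j^TR(\lambda,A_0^{(j)})e_1=\phi_j,\qquad d_j^TR(\lambda,A_0^{(j)})e_1=-v_j\phi_j.$$
Set $A_1^{(j)}=e_1p_j^T$, so that \eqref{eq:char} holds. We have $\phi_j(0)=1$ and $|\phi_j(is)|\le1-\eta(s)$, with equality for $j=1$. Hence the direct sum $(A_0,A_1)$ is a multi-lane system of order $n$, and $\sigma(A_0)=\{-1\}$. Let $b=(e_1,\dots,e_1)$ and $d=(d_1,\dots,d_J)$. We define $K(\kappa)=bd^T$ using $\theta=2$, and $\widetilde K(\kappa)=bd^T$ using $\theta=1$. In either case the loop gain is
\begin{equation}\label{eq:GN}
G_N=-\sum_{j=1}^Jv_j\phi_j^N,\qquad\text{so that}\quad G_N(is)=-\beta(is)^{MN}\Lambda_N(s).
\end{equation}
It is divisible by $\beta^N$, so it vanishes to order at least $N$ at $\lambda=1$. Also $G_N(0)=-1$.

\emph{Step 3: Stability.} If $\kappa\in E$ then $W_N\ge1$, so $|G_N(is)|\le(1-\eta(s))^N$ for both values of $\theta$. Thus the hypotheses of Theorem~\ref{thm:transfer} hold, and so does \eqref{eq:margin}, with $c=1/2$. We obtain exponential stability, \eqref{B} and \eqref{R}. If $\theta=1$ and $\kappa$ is arbitrary, then $W_N\ge0$ and $0\le\wN\le N$ give
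$$|G_N(is)|\le(1-\eta(s))^N(1+N\eta(s))<1,\quad s\ne0.$$
So Theorem~\ref{thm:transfer} yields exponential stability and \eqref{B} in this case too.

\emph{Step 4: Resonance.} Let $\kappa\notin E$ and $0<\eps\le1/4$, and let $N=N_q$ and $y_q$ be as in Proposition~\ref{prp:code}(b), with $q$ large. Let $s_q^0$ be the small positive solution of $s/(1+s^2)=y_q$. As $s$ runs through $[s_q^0,s_q^0+2\pi/N]\subseteq(0,1)$, the argument $-2MN\arctan s$ of $\beta(is)^{MN}$ changes by at least $2\pi$. Hence this interval contains a point $s_q$ with $\beta(is_q)^{MN}=-1$. The corresponding value of $y$ is within $7/N$ of $y_q$, so $W:=W_N(\kappa,y)$ lies in $[0,\eps)$. Since $Ny^a\to2\pi$ and $n,h>a$, we have $N\eta(s_q)\to0$ and $\wN/N\to1$ as $q\to\infty$. By \eqref{eq:Lambda} and \eqref{eq:GN}, the number $G_N(is_q)$ is real and
$$G_N(is_q)=1+\big(\theta(1-W)-1+o(1)\big)N\eta(s_q),\quad q\to\infty.$$
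If $\theta=2$, this exceeds $1$ for all large $q$. By Lemma~\ref{lem:unstable} the matrix $A_{N_q,K(\kappa)}$ then has an eigenvalue in $\CC_+$, and $N_q\to\infty$. If $\theta=1$, we find that $|1-G_N(is_q)|\le(\eps+o(1))N\eta(s_q)$. Since $\eps$ is arbitrary, \eqref{eq:margin} fails, and so does \eqref{R}. This proves (a) and (b).

\emph{Step 5: Independence of $E$.} Number all algorithms for listing boxes in $\RR^r$ by $l\in\NN$, and let $E_l$ be the set defined by the $l$-th one. The intervals $I_l=(\frac2{2l+1},\frac2{2l-1})$ are disjoint, and $1/l\in I_l$. Remove from $[0,1]^{r+1}$ all the boxes $I_l\times B$, where $B$ is listed by the $l$-th algorithm. What remains is an effectively closed set whose slice at $1/l$ is $E_l$. Apply Steps 1--4 to this set, and fix the first parameter at $1/l$. The resulting pair $(A_0,A_1)$ does not depend on $l$.

\emph{Step 6: The converse.} For each $N$, the set $U_N$ of all $\kappa\in\RR^r$ for which $A_{N,K}$ has an eigenvalue in $\CC_+$ is open. By Tarski's decision procedure for the real field, we can test whether a given rational box lies in a given $U_N$. Listing all boxes which pass one of these tests shows that $[0,1]^r\setminus\bigcup_NU_N$ is effectively closed.
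\end{proof}

\begin{rem}\label{rem:even}
The proof gives two further facts, which we need in Section~\ref{sec:platoon}. First, for $\kappa\notin E$ the instability in (a) and the failure of \eqref{R} in (b) occur along a sequence of even sizes tending to infinity. Secondly, $W_2\ge1$ by Proposition~\ref{prp:code}(a), so by Step 3 the matrices $A_{2,K(\kappa)}$ and $A_{2,\widetilde K(\kappa)}$ are exponentially stable for every $\kappa$. Note also that $v_j(\kappa,0)=0$ for $j\ge2$, since $n>p$. Thus $\varrho=1$, as Proposition~\ref{prp:noncrit} would lead one to expect.
\end{rem}

\subsection{Undecidability}

Let $\mathcal H\subseteq\NN$ be the halting set, which is recursively enumerable but not decidable. The set $E_{\mathcal H}=[0,1]\setminus\bigcup_{l\in\mathcal H}I_l$ is effectively closed, and it contains $1/l$ if and only if $l\notin\mathcal H$.

\begin{cor}\label{cor:undec}
There is a fixed multi-lane system with rational entries for which the following hold.
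\begin{enumerate}[\upshape(a)]
\item No algorithm decides, given a rational matrix $K$ of rank one, whether $A_{N,K}$ is exponentially stable for all $N\ge2$. The same is true of exponential stability for all sufficiently large $N$, and of property \eqref{B}.
\item No algorithm decides \eqref{R}, even if the matrices $A_{N,K}$, $N\ge2$, are known to be exponentially stable and to satisfy \eqref{B}.
\item There are an uncomputable number $\kappa_*\in(0,1)$ and a matrix $K(\kappa)$ with entries in $\QQ[\kappa]$ such that, for $0\le\kappa\le1$, all the matrices $A_{N,K(\kappa)}$ are exponentially stable if and only if $\kappa\le\kappa_*$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) and (b), apply Theorem~\ref{thm:main} to $E_{\mathcal H}$ and consider the matrices $K(1/l)$ and $\widetilde K(1/l)$, which can be computed from $l$. For (c) let $\kappa_*=1-\sum_{l\in\mathcal H}4^{-l}$. This number is uncomputable, but it is the limit of a computable decreasing sequence of rationals. Hence $[0,\kappa_*]$ is effectively closed.
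\end{proof}

Each individual size can be examined by the Routh--Hurwitz test. It follows from (a) that the smallest unstable size, when there is one, is not bounded by any computable function of $K$.

\begin{ex}
\begin{enumerate}[(a)]
\item The Mandelbrot set, scaled to fit into $[0,1]^2$, is effectively closed. It is therefore the exact stability chart of a linear chain with two parameters.
\item Remove from $[0,1]$ a rational interval of length $4^{-l}$ around the real number computed by the $l$-th program, as soon as that program has produced a sufficiently accurate approximation. What remains is an effectively closed set of positive measure without computable points. The corresponding chain can be made stable for all $N$ by a choice of $\kappa$, but not by any computable choice.
\item The Riemann hypothesis is equivalent to the assertion that a certain program never halts \cite{DMR76}. If $l$ is the number of this program and $K$ is associated with $E_{\mathcal H}$, then the Riemann hypothesis holds if and only if $A_{N,K(1/l)}$ is exponentially stable for all $N$.
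\end{enumerate}
\end{ex}

Proposition~\ref{prp:code} also has a consequence for linear recurrences. Decidability of positivity for rational linear recurrence sequences is a long-standing open problem \cite{OW14}. For linear dynamical systems depending on one real parameter, point-to-point reachability is decidable \cite{Bai21}. Positivity with one parameter is not.

\begin{cor}\label{cor:lrs}
There is a fixed linear recurrence $P_{N+k}=\sum_{j=0}^{k-1}c_jP_{N+j}$ with coefficients $c_j\in\QQ[y]$ such that no algorithm decides, given $P_1,\dots,P_k\in\QQ[y]$, whether $P_N(y)\ge0$ for all $N\in\NN$ and all $y\in[0,1/2]$.
\end{cor}

\begin{proof}
Let $W_N$ be associated with $E_{\mathcal H}$. Write $W_N-1$ in the form \eqref{eq:ring}, and let $P_N(y)=y^{2p}(W_N(1/l,y)-1)$, with $p$ large enough to clear denominators. Then $P_N$ is a real-valued polynomial with coefficients in $\QQ(i)$, so $P_N\in\QQ[y]$. The sequence $(P_N)$ satisfies the recurrence whose characteristic polynomial is $\prod_j(X-\psi_j(iy))(X-\psi_j(-iy))\in\QQ[y][X]$, and this does not depend on $l$. By Proposition~\ref{prp:code}, all the $P_N$ are non-negative on $[0,1/2]$ if and only if $l\notin\mathcal H$.
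\end{proof}

\section{Finite sections of bidirectional platoons}\label{sec:platoon}

It might be suspected that these phenomena are due to the special link which closes the loop in \eqref{eq:fin}. We finish by showing that they occur when all agents obey the same law and the chain is simply cut off. Consider the system
\begin{equation}\label{eq:bi}
\dot X_k(t)=B_1X_{k-1}(t)+B_0X_k(t)+B_{-1}X_{k+1}(t),\quad t>0,\ k\in I,
\end{equation}
where $I\subseteq\ZZ$ is an interval and $X_k=0$ for $k\notin I$. We also allow the cyclic index sets $I=\ZZ/N\ZZ$, $N\ge2$. Let $B^I$ be the system operator. For $I=\{1,\dots,N\}$ it is a block tridiagonal Toeplitz matrix, which we call the $N$-th \emph{finite section}.

\begin{thm}\label{thm:platoon}
Let $E\subseteq[0,1]^r$ be effectively closed. There are an even $n\ge2$ and matrices $B_{-1},B_0,B_1$ with entries in $\QQ[\kappa]$ such that for all $\kappa\in[0,1]^r$ the following hold.
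\begin{enumerate}[\upshape(a)]
\item The family consisting of $B^\ZZ$, $B^\NN$, $B^{-\NN}$ and $B^{\ZZ/N\ZZ}$, $N\ge2$, satisfies \eqref{B} and \eqref{R}.
\item If $\kappa\in E$, the finite sections are exponentially stable and satisfy \eqref{B} and \eqref{R}. If $\kappa\notin E$, infinitely many of them have an eigenvalue in $\CC_+$.
\end{enumerate}
For a second choice of the matrices, \textup{(a)} holds and the finite sections are always exponentially stable and satisfy \eqref{B}, while they satisfy \eqref{R} if and only if $\kappa\in E$.
\end{thm}

\begin{proof}
Let $(A_0,A_1)$ be as in Theorem~\ref{thm:main}. Let $K=bd^T$ stand for $K(\kappa)$ or, for the final statement, for $\widetilde K(\kappa)$. We put $X_k=(x_k,x_k',v_k,v_k')\in\CC^{4m}$ and define \eqref{eq:bi} by
\begin{align*}
\dot x_k&=A_0x_k+A_1x_{k-1}+K(v_k'-v_{k-1}),&\dot x_k'&=A_0x_k'+A_1x_k,\\
\dot v_k&=A_0v_k+A_1v_{k+1}+A_1(x_k'-x_{k+1}),&\dot v_k'&=A_0v_k'+A_1v_k.
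\end{align*}
The primed variables are predictions of a neighbour's state. The terms in brackets will therefore die out in the interior of the chain, and persist only at its ends.

Whenever $k$ and $k+1$ both lie in $I$, replace the variables $x_k'$ and $v_{k+1}'$ by the errors $\sigma_k=x_{k+1}-x_k'$ and $\omega_k=v_{k+1}'-v_k$. This change of variables and its inverse are bounded uniformly in $I$, and
$$\dot\sigma_k=A_0\sigma_k+K\omega_k,\qquad\dot\omega_k=A_0\omega_k+A_1\sigma_k.$$
Hence $B^I$ is similar, uniformly in $I$, to an operator
$$\begin{pmatrix}Z^I&Y^I\\0&V^I\end{pmatrix},$$
where $V^I$ is a direct sum of copies of $A_{2,K}$ and $\sup_I\|Y^I\|<\infty$. By Remark~\ref{rem:even} we have $\|e^{tV^I}\|\le Ce^{-ct}$. Duhamel's formula and the formula for the inverse of a triangular matrix now show that the operators $B^I$ and $Z^I$ have the same spectrum in $\overline{\CC_+}$. They also show that a family of operators $B^I$ satisfies \eqref{B}, or \eqref{B} together with \eqref{eq:resbd}, if and only if the corresponding family of operators $Z^I$ does. By Lemma~\ref{lem:rate} it remains to study $Z^I$, which is obtained by setting all the errors equal to zero.

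If $I=\{1,\dots,N\}$, the remaining variables, in the order
$$x_1,\dots,x_N,\ x_N',\ v_N,\dots,v_1,\ v_1',$$
solve \eqref{eq:fin} with $2N+2$ agents. Thus $Z^I=A_{2N+2,K}$, and all assertions about the finite sections follow from Theorem~\ref{thm:main} and Remark~\ref{rem:even}.

After relabelling, $Z^I$ is $A\oplus A$ for $I=\ZZ$, it is $A_{N,A_1}\oplus A_{N,A_1}$ for $I=\ZZ/N\ZZ$, and it is $A$ for $I=-\NN$. These cases are covered by Proposition~\ref{prp:inf}. Finally, for $I=\NN$ the variables $\dots,v_2,v_1,v_1',x_1,x_2,\dots$ form a two-sided chain in which the link from $v_1'$ to $x_1$ is $K$ instead of $A_1$. Deleting this link leaves an operator $Z_0$ which is the direct sum of two compressions of $A$ to half-lines. No loop passes through the link. So $Z^\NN$ and $Z_0$ have the same resolvent set on $\overline{\CC_+}\setminus\{0\}$, and for finitely supported $x$ and $w$ we have
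$$w^TR(\lambda,Z^\NN)x=w^TR(\lambda,Z_0)x+f_x(\lambda)g_w(\lambda),$$
where $f_x=\sum_{k\ge0}d^TH_kx_{-k}$ and $g_w=\sum_{k\ge1}w_k^TH_{k-1}b$. These functions satisfy \eqref{eq:fg} with $N=\infty$. Together with Proposition~\ref{prp:inf}, the pointwise estimate gives \eqref{eq:resbd}. The $L^2$-estimate gives \eqref{B}, by Laplace inversion and the Cauchy--Schwarz inequality.
\end{proof}

Taking $E=E_{\mathcal H}$ we conclude that it is undecidable whether all finite sections of a block tridiagonal Toeplitz operator with rational entries are exponentially stable. This remains so when the infinite system, both half-infinite systems and all circulant truncations are known to be uniformly bounded and to decay at a common polynomial rate.

\begin{rem}
The statements about eigenvalues do not depend on a choice of norm, but we have proved \eqref{B} and \eqref{R} only for the $\ell^2$-norm. The block size $m$ and the order $n$ in our construction are large, and we have not tried to minimise them. In particular, the characteristic functions are not all completely monotonic, since that would force $n=2$ by \cite[Lemma~2.5]{PS20}. We do not know whether stability of all truncations is decidable for multi-lane systems of order two.
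\end{rem}

\end{document}
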